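\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\,d\mu}
\newcommand{\dt}{\,\frac{dt}{t}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Products and commutators in spaces associated to operators]
{Products and commutators in Sobolev spaces associated to operators, without doubling or heat kernel bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
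Let $e^{-tL}$ be a symmetric sub-Markovian semigroup on a measure space. We prove three classical theorems of multilinear harmonic analysis for $L$, with no geometric assumption and with constants independent of $L$. First, for $1<p<\infty$ and $s>0$, the Leibniz rule for bounded functions in the Sobolev space with norm $\|L^{s/2}f\|_p$ holds for every such $L$ if and only if $sp<2$ or $(s,p)=(1,2)$. When $sp>2$ it can fail even under two-sided Gaussian bounds. Secondly, if $L$ is a diffusion operator, for instance the Laplacian of an arbitrary Riemannian manifold, then Calder\'on's commutator estimate $\|[\sqrt L,a]f\|_p\le C_p\|\nabla a\|_\infty\|f\|_p$ holds for all $1<p<\infty$. Thirdly, for such $L$ and every bounded accretive function $b$, the operator $bL$ has a bounded holomorphic functional calculus on $L^2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\mu)$ be a $\sigma$-finite standard measure space, and let $L$ be a nonnegative self-adjoint operator on $L^2(X)$. We write $T_t=e^{-tL}$, and we denote by $\E$ the quadratic form of $L$, with domain $\V=D(L^{1/2})$. Our standing assumption is that the semigroup is sub-Markovian:
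\begin{equation}\tag{M}\label{M}
0\le T_tf\le 1\quad\text{whenever $f\in L^2(X)$ and $0\le f\le 1$.}
\end{equation}
\emph{No distance is given on $X$, so there is no doubling condition and no heat kernel bound.} For $1<p<\infty$ and $s>0$ we denote by $W^s_p$ the domain of $L^{s/2}$ in $L^p(X)$.

In Sections 4--6 we also assume that $L$ is a diffusion operator, possibly with a potential, in the following sense.
\begin{enumerate}
\item[(D)] There are a real Hilbert space $\mathcal H$, a measurable function $V\ge0$ and a linear map $\nabla$ from the real elements of $\V$ into $L^2(X;\mathcal H)$ such that
\[
\E(u,v)=\int_X(\nabla u\cdot\nabla v+Vuv)\dm .
\]
If $Z=(Z^1,\dots,Z^d)$ has real components in $\V$, and $h\in C^1(\R^d)$ has bounded gradient and $h(0)=0$, then $h(Z)\in\V$ and $\nabla h(Z)=\sum_\nu\partial_\nu h(Z)\nabla Z^\nu$.
\end{enumerate}
This is the usual calculus of local Dirichlet forms \cite{BH}, and it implies \eqref{M}. It holds for the Laplace--Beltrami operator of any weighted Riemannian manifold, for sub-Laplacians, and for Ornstein--Uhlenbeck operators. It also holds for $-\operatorname{div}A\nabla+V$ on any open subset of $\R^n$, with Dirichlet or Neumann conditions, when $A$ is real, symmetric and elliptic and $0\le V\in L^1_{\rm loc}$.

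H.-Q. Bui, T. A. Bui and Duong \cite{BBD} built the linear theory of Besov and Triebel--Lizorkin spaces associated to an operator with Gaussian upper bounds on a doubling space. In that setting $\|L^{s/2}f\|_p$ is equivalent to the norm of their space $\dot F^{s,L}_{p,2}$. To use such spaces in nonlinear equations one must also estimate products and commutators. The first question is whether
\begin{equation}\label{alg}
\|L^{s/2}(fg)\|_p\le C\big(\|L^{s/2}f\|_p\|g\|_\infty+\|f\|_\infty\|L^{s/2}g\|_p\big),
\end{equation}
which is known as the Sobolev algebra problem. The work closest to ours is the following.
\begin{enumerate}[(i)]
\item On $\R^n$, estimates like \eqref{alg} go back to Strichartz \cite{Str}, Kato and Ponce \cite{KP}, and Kenig, Ponce and Vega \cite{KPV}. They were extended to Lie groups and to classes of manifolds in \cite{CRT,BBR}.

\item Bernicot, Coulhon and Frey \cite{BCF} proved \eqref{alg} for $0<s<1$ and $1<p\le2$, assuming doubling, Gaussian upper bounds and a carr\'e du champ. They also treated $p>2$ for smaller $s$, or under gradient estimates. Under hypotheses of the same kind, Bernicot and Frey \cite{BF} enlarged the range for $p>2$; as far as we know, the condition $s<2/p$ is due to them. Coulhon and Rogers \cite{CR} found fractals on which the algebra property fails for a wide range of indices.

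\item Calder\'on \cite{Ca} proved that $[\sqrt{-\Delta},a]$ is bounded on $L^p(\R^n)$ for Lipschitz $a$. See \cite{Li} for fractional powers and \cite{CDH} for divergence form operators on $\R^n$. The corresponding statement for abstract self-adjoint operators is false \cite{Mc1}.

\item The theorem of Coifman, McIntosh and Meyer \cite{CMM} gives a holomorphic functional calculus for $-b\,d^2/dx^2$ when $b$ is bounded and accretive. McIntosh and Nahmod \cite{MN} treated $-b\Delta$ on $\R^n$, and Duong and Ouhabaz \cite{DO} treated $bL$ under doubling and heat kernel bounds. Here too the abstract statement is false \cite{Mc2}.
\end{enumerate}
The purpose of this paper is to remove the geometric hypotheses from all of these theorems and to settle \eqref{alg} completely for the class \eqref{M}. The results are as follows.

$\bullet$ Section 2 proves a weighted energy estimate. It takes over the role that kernel bounds and Carleson measures play on doubling spaces.

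$\bullet$ Section 3 shows that \eqref{alg} holds for every $L$ satisfying \eqref{M} \emph{if and only if}
\[
sp<2\qquad\text{or}\qquad(s,p)=(1,2).
\]
See Theorems \ref{thm-leibniz} and \ref{thm-sharp}. This covers all graphs, fractals and jump processes, and includes orders $s>1$ when $p<2$. For $sp>2$ the counterexample is a uniformly elliptic operator on $\R^2$, so Gaussian bounds, H\"older continuity and conservation do not help.

$\bullet$ Section 4 proves that, under (D),
\[
\big\|[L^{s/2},a]\,L^{(1-s)/2}f\big\|_p\le C_{s,p}\|\nabla a\|_\infty\|f\|_p,\qquad 0<s\le1,\quad 1<p<\infty .
\]
See Theorem \ref{thm-comm}. In particular \emph{Calder\'on's theorem holds on every Riemannian manifold, in the full range of $p$}. This is in contrast with the Riesz transform, which can be unbounded for $p>2$ \cite{CoD}. On $\R^n$ the constant does not depend on $n$.

$\bullet$ Section 5 proves that, under (D), $bL$ has a bounded holomorphic functional calculus on $L^2(X)$ for every bounded accretive $b$. See Theorem \ref{thm-bL}.

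$\bullet$ Section 6 gives applications to pointwise multipliers and to the half-wave equation.

Several ideas are borrowed. Following a convex function along the semigroup is a method of Stein \cite{St}, and our function is a variant of the Bellman function of Nazarov and Treil \cite{NT}, which was used for general semigroups in \cite{CD}. Splitting a paraproduct along the level sets of a majorant is modelled on classical atomic decompositions. Combining the locality of $\nabla$ with the identity $\E(u)=\|L^{1/2}u\|_2^2$ is also the principle behind the recent bounds for Riesz transforms in \cite{OSS,CJLL}, although we use neither those results nor their decomposition. In Section 5 we divide by an average of the accretive function, as in \cite{CJS}.

Unlike the linear theory in \cite{BBD}, our results are unweighted, are limited to $1<p<\infty$, and need the positivity in \eqref{M}.

The notation $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Unless we say otherwise, $C$ depends only on the exponents, and never on $X$ or $L$. We abbreviate $\E(u)=\E(u,\bar u)$, where $\E$ and $\nabla$ are extended to complex functions by linearity.

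\section{Preliminaries and a weighted energy estimate}

\subsection{Littlewood--Paley--Stein theory}

Put $T^*f=|f|+\sup_{t>0}T_t|f|$ and $\Sigma_\omega=\{z\ne0:|\arg z|<\omega\}$. For $0<s<2$ and $\eps>0$ let
\[
A^s_\eps f=c_s\int_\eps^\infty t^{-s/2}(I-T_t)f\dt,\qquad c_s^{-1}=\int_0^\infty t^{-s/2}(1-e^{-t})\dt .
\]
The next lemma collects the known results that we need.

\begin{lem}\label{lem-LPS}
Let $1<p<\infty$ and $0<s<2$.
\begin{enumerate}[{\rm(a)}]
\item $\|T^*f\|_p\lesssim\|f\|_p$. This also holds for $p=\infty$.
\item Let $\pi|\frac1p-\frac12|<\omega<\frac\pi2$ and $\eps>0$. If $\psi$ is holomorphic on $\Sigma_\omega$ and $|\psi(z)|\le\min\{|z|^\eps,|z|^{-\eps}\}$, then
\[
\Big\|\Big(\sum_{j\in\Z}|\psi(4^jL)f|^2\Big)^{1/2}\Big\|_p\le C_{p,\omega,\eps}\|f\|_p .
\]
\item For $f\in W^s_p$,
\[
\Big\|\Big(\int_0^\infty t^{-s}|(I-T_t)f|^2\dt\Big)^{1/2}\Big\|_p\sim\|L^{s/2}f\|_p .
\]
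\item A function $f\in L^p$ belongs to $W^s_p$ if and only if $A^s_\eps f$ converges in $L^p$ as $\eps\to0$. The limit is $L^{s/2}f$.
\end{enumerate}
\end{lem}

Part (a) is the maximal theorem of Stein and Cowling \cite{St,Cow}. Parts (b) and (c) follow from the $H^\infty(\Sigma_\omega)$ calculus of \cite{Cow}; see \cite{CDMY}. Part (d) is in \cite{BBW}.

We record two consequences. The function $z^{-s/2}(1-e^{-z})$ is the Laplace transform of the integrable function $(\tau^{s/2-1}-(\tau-1)_+^{s/2-1})/\Gamma(s/2)$. Hence
\begin{equation}\label{eq-hed}
|(I-T_t)f|\lesssim t^{s/2}\,T^*(L^{s/2}f),\qquad f\in W^s_p .
\end{equation}
Also, $\|(I-T_t)f\|_p\le\min\{2\|f\|_p,t\|Lf\|_p\}$ and (d) give
\begin{equation}\label{eq-moment}
\|L^{s/2}f\|_p\lesssim\|f\|_p^{1-s/2}\|Lf\|_p^{s/2}.
\end{equation}

\subsection{An approximation of the identity}

Define
\[
\varsigma(z)=\prod_{i\ge0}(1+4^{-i}z)^{-1},\qquad S_j=\varsigma(4^jL),\quad j\in\Z .
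\]
The function $\varsigma$ is the Laplace transform of the law of a convergent sum of independent exponential variables. So $S_j$ is an average of the operators $T_t$. In particular it is sub-Markovian, and $|S_jf|\le T^*f$. It maps $L^2$ into $D(L)$, and it tends strongly to $I$ as $j\to-\infty$. Since $(1+z)\varsigma(z)=\varsigma(z/4)$, we have the exact relation
\begin{equation}\label{eq-euler}
S_{j-1}=S_j+4^jLS_j .
\end{equation}
Finally, $1/\varsigma$ is entire and
\begin{equation}\label{eq-growth}
|1/\varsigma(z)|\le\exp\big(C\log^2(2+|z|)\big).
\end{equation}

\subsection{The weighted energy estimate}

Let $\theta(x)=\min\{x^2,|x|\}$. Given a function $F\ge0$, we put $\Phi_j=S_jF$. For real $u\in D(L)$ we define, on the set $\{\Phi_j>0\}$,
\[
N_j^\alpha(u)=\frac{4^j|\nabla u|^2}{\Phi_j^{2\alpha}}+\theta\Big(\frac{4^jLu}{\Phi_j^\alpha}\Big).
\]
We use the convention $0^0=1$.

\begin{prop}\label{prop-energy}
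Assume {\rm(D)}. Let $1<m\le2$, $0\le\alpha\le1$, and let $I\subset\Z$ be finite. Let $0\le F\in L^m\cap L^\infty$, and let $f$ and $f_j$, $j\in I$, be real functions in $L^2$ with $f^2+\sum_jf_j^2\le F^{2\alpha}$. Then $|S_jf|\le\Phi_j^\alpha$ and $|S_jf_j|\le\Phi_j^\alpha$, and the functions
\[
e_j=4^jV+N^1_j(\Phi_j)+N_j^\alpha(S_jf)+N_j^\alpha(S_jf_j)+\frac{|S_jf_j|^2}{\Phi_j^{2\alpha}}
\]
satisfy
\[
\sum_{j\in I}\int_{\{\Phi_j>0\}}\Phi_j^m\,e_j\dm\le C_m\|F\|_m^m .
\]
\end{prop}

\begin{proof}
By adding zero functions we may assume that $I=\{j_0,\dots,j_1\}$.

\medskip
\noindent\textbf{Step 1: a convex function.} Let $d=|I|+1$ and $\gamma=m-2\alpha\in(-1,2]$. On the convex set $\mathcal C=\{(x,y)\in(0,\infty)\times\R^d:|y|\le x^\alpha\}$ consider
\[
\Psi(x,y)=Ax^m+x^\gamma|y|^2,\qquad A=\frac{19}{m(m-1)} .
\]
For $z=(x,y)\in\mathcal C$ and $\zeta=(\xi,\eta)\in\R\times\R^d$ put $\rho_1=|\xi|/x$, $\rho_2=|\eta|/x^\alpha$ and $|\zeta|_z^2=\rho_1^2+\rho_2^2$. Then
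\begin{equation}\label{eq-hess}
\begin{aligned}
D^2\Psi(z)(\zeta,\zeta)&=\big(19x^{m-2}+\gamma(\gamma-1)x^{\gamma-2}|y|^2\big)\xi^2+4\gamma x^{\gamma-1}\xi\,y\cdot\eta+2x^\gamma|\eta|^2\\
&\ge x^m(17\rho_1^2-8\rho_1\rho_2+2\rho_2^2)\ge x^m|\zeta|_z^2 .
\end{aligned}
\end{equation}
Suppose also that $z+\zeta\in\mathcal C$. For $0\le\tau\le\min\{1,(2|\zeta|_z)^{-1}\}$ the first coordinate of $z+\tau\zeta$ lies in $[x/2,3x/2]$. Keeping only these $\tau$ in the integral form of Taylor's remainder, we get
\begin{equation}\label{eq-breg}
\Psi(z+\zeta)-\Psi(z)-D\Psi(z)\zeta\gtrsim x^m\,\theta(|\zeta|_z).
\end{equation}

To avoid the singularity at $x=0$, let $z_\eps=(\eps,0)$ and
\[
\Psi_\eps(z)=\Psi(z_\eps+z)-\Psi(z_\eps)-D\Psi(z_\eps)z
=A\big((\eps+x)^m-\eps^m-m\eps^{m-1}x\big)+(\eps+x)^\gamma|y|^2 .
\]
We use this function on the compact convex set $\mathcal K=\{0\le x\le\|F\|_\infty,\ |y|\le x^\alpha\}$, which satisfies $z_\eps+\mathcal K\subset\mathcal C$. It is convex on $\mathcal K$, smooth near $\mathcal K$, and vanishes to second order at the origin. Consequently
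\[
D\Psi_\eps(z)z\ge\Psi_\eps(z)\ge0\qquad(z\in\mathcal K).
\]
If $x>0$, then $\Psi_\eps(z)\to\Psi(z)\ge x^m$ as $\eps\to0$. Since $m\le2$, the bracket in the formula for $\Psi_\eps$ is at most $x^m$. Hence, on $\mathcal K$,
\begin{equation}\label{eq-upper}
\Psi_\eps(x,y)\le(A+4)x^m+4\eps^\gamma|y|^2,
\end{equation}
and the last term can be omitted when $\gamma\le0$.

\medskip
\noindent\textbf{Step 2: telescoping.} Let
\[
Z_j=\big(\Phi_j,\ S_jf,\ (1_{i\ge j}\,S_jf_i)_{i\in I}\big),\qquad
Z_j'=\big(\Phi_j,\ S_jf,\ (1_{i>j}\,S_jf_i)_{i\in I}\big).
\]
These functions take values in $\mathcal K$, because $S_j$ is positive and $S_j(F^\alpha)\le\Phi_j^\alpha$ by H\"older's inequality. This proves the pointwise bounds in the statement. Clearly
\begin{equation}\label{eq-drop}
\Psi_\eps(Z_j)-\Psi_\eps(Z_j')=(\eps+\Phi_j)^\gamma|S_jf_j|^2 .
\end{equation}
By \eqref{eq-euler} we have $Z_{j-1}'=Z_j+4^jLZ_j$. So \eqref{eq-breg} gives
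\begin{equation}\label{eq-step}
\Psi_\eps(Z'_{j-1})-\Psi_\eps(Z_j)\ge4^jD\Psi_\eps(Z_j)LZ_j+c\,(\eps+\Phi_j)^m\,\theta\big(|4^jLZ_j|_{z_\eps+Z_j}\big).
\end{equation}
By (D), the components of $D\Psi_\eps(Z_j)$ belong to $\V$. The chain rule and \eqref{eq-hess} yield
\begin{multline*}
\int D\Psi_\eps(Z_j)LZ_j\dm
=\int\Big(\sum_{\nu,\nu'}\partial_\nu\partial_{\nu'}\Psi_\eps(Z_j)\,\nabla Z_j^\nu\cdot\nabla Z_j^{\nu'}+V\,D\Psi_\eps(Z_j)Z_j\Big)\dm\\
\ge\int\Big((\eps+\Phi_j)^{m-2}|\nabla\Phi_j|^2+(\eps+\Phi_j)^\gamma\big(|\nabla S_jf|^2+|\nabla S_jf_j|^2\big)+V\Psi_\eps(Z_j)\Big)\dm .
\end{multline*}
Now add \eqref{eq-drop} and \eqref{eq-step}, integrate, and sum over $j\in I$. The left side telescopes and is at most $\int\Psi_\eps(Z'_{j_0-1})\dm$. By \eqref{eq-upper}, the upper limit of this integral as $\eps\to0$ is at most $(A+4)\|F\|_m^m$. Fatou's lemma finishes the proof.
\end{proof}

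\section{The fractional Leibniz rule}

In this section we assume only \eqref{M}. We work with real functions; the product estimates extend to complex functions by bilinearity.

\subsection{Characterization by differences}

Let
\[
k_t(f,g)=T_t(fg)-fT_tg-gT_tf+fg,\qquad k_t(f)=k_t(f,f),
\]
so that
\begin{equation}\label{eq-prod}
(I-T_t)(fg)=f\,(I-T_t)g+g\,(I-T_t)f-k_t(f,g).
\end{equation}
Add to $X$ one point at which all functions vanish, and give it the missing mass of the kernel of $T_t$. We obtain a probability kernel $P_t(x,dy)$, and
\[
k_t(f,g)(x)=\int(f(y)-f(x))(g(y)-g(x))\,P_t(x,dy).
\]
Thus $f\mapsto k_t(f)^{1/2}$ is sublinear, and $|k_t(f,g)|^2\le k_t(f)k_t(g)$. Moreover
\begin{equation}\label{eq-k}
|(I-T_t)f|^2\le k_t(f)\le2T_t(f^2)+2f^2,\qquad
\int k_t(f)\dm\le2\langle(I-T_t)f,f\rangle\le2t\,\E(f).
\end{equation}
We define
\[
\mathcal D_sf=\Big(\int_0^\infty t^{-s}k_t(f)\dt\Big)^{1/2}.
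\]
On $\R^n$ this is the functional used by Stein in \cite{St61}.

\begin{thm}\label{thm-diff}
Let $2\le p<\infty$ and $0<s<2/p$. Then $\|\mathcal D_sf\|_p\sim\|L^{s/2}f\|_p$ for $f\in W^s_p$.
\end{thm}

\begin{proof}
The lower bound for $\mathcal D_sf$ follows from \eqref{eq-k} and Lemma \ref{lem-LPS}(c).

For the upper bound fix $\vartheta\in(s/2,1/p)$. Let $H=L^2((0,\infty),dt/t)$. For an $H$-valued function $g=(g_t)$ and an integer $l\ge0$ put
\[
Ug=\Big(\int_0^\infty k_t(g_t)\dt\Big)^{1/2},\qquad
U_lg=\Big(\int_0^\infty k_{2^{-l}t}(T_tg_t)\dt\Big)^{1/2}.
\]
By \eqref{eq-k}, the inequality $(T_tg_t)^2\le T_t(g_t^2)$ and the symmetry of $T_t$, we have for all $\phi\ge0$
\[
\int\big((Ug)^2+(U_lg)^2\big)\phi\dm\le8\int|g|_H^2\,T^*\phi\dm .
\]
So by duality and Lemma \ref{lem-LPS}(a), the sublinear operators $U$ and $U_l$ map $L^n(X;H)$ into $L^n(X)$ for $2\le n<\infty$, uniformly in $l$. For $n=2$, \eqref{eq-k} and $\E(T_tg_t)\le t^{-1}\|g_t\|_2^2$ show that the norm of $U_l$ is $O(2^{-l/2})$. Marcinkiewicz interpolation between $2$ and a large $n$ gives
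\begin{equation}\label{eq-Ul}
\|U_lg\|_p\lesssim2^{-l\vartheta}\|g\|_{L^p(X;H)} .
\end{equation}
The same argument for a single function $h$ gives
\begin{equation}\label{eq-single}
\|k_t(T_\tau h)^{1/2}\|_p\lesssim(t/\tau)^\vartheta\|h\|_p,\qquad\tau\ge t .
\end{equation}

Now write
\[
f=(I-T_t)f+\sum_{l=0}^{N-1}T_{2^lt}(I-T_{2^lt})f+T_{2^Nt}f .
\]
Apply $k_t(\cdot)^{1/2}$ and let $N\to\infty$. The last term disappears by \eqref{eq-single}, so
\begin{equation}\label{eq-tel}
k_t(f)^{1/2}\le k_t\big((I-T_t)f\big)^{1/2}+\sum_{l\ge0}k_t\big(T_{2^lt}(I-T_{2^lt})f\big)^{1/2}.
\end{equation}
With $g_t=t^{-s/2}(I-T_t)f$ this implies
\[
\mathcal D_sf\le Ug+\sum_{l\ge0}2^{ls/2}U_lg .
\]
We conclude by \eqref{eq-Ul} and Lemma \ref{lem-LPS}(c).
\end{proof}

\subsection{Products in Sobolev and Besov spaces}

\begin{thm}\label{thm-leibniz}
Let $1<r,p<\infty$ and $1<q\le\infty$ satisfy $\frac1r=\frac1p+\frac1q$, and let $0<s<2/r$. If $f,g\in W^s_p\cap L^q$, then $fg\in W^s_r$ and
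\[
\|L^{s/2}(fg)\|_r\lesssim\|L^{s/2}f\|_p\|g\|_q+\|f\|_q\|L^{s/2}g\|_p .
\]
Moreover,
\[
\|L^{s/2}(fg)-fL^{s/2}g-gL^{s/2}f\|_r\lesssim\|L^{s/4}f\|_{2r}\|L^{s/4}g\|_{2r}.
\]
In particular \eqref{alg} holds whenever $sp<2$, with $C$ depending only on $s$ and $p$.
\end{thm}

\begin{proof}
Since $2r$ lies between $p$ and $q$, we have $f\in L^{2r}$. Following Hedberg \cite{He}, we use \eqref{eq-hed} for small $t$ and $|(I-T_t)f|\le T^*f$ for large $t$. Optimizing the splitting point gives
\[
\int_0^\infty t^{-s/4}|(I-T_t)f|\dt\lesssim\big(T^*(L^{s/2}f)\;T^*f\big)^{1/2}.
\]
By Lemma \ref{lem-LPS}(a) and (d), $f\in W^{s/2}_{2r}$. Since $s/2<2/(2r)$, Theorem \ref{thm-diff} applies, and
\begin{equation}\label{eq-GN}
\|\mathcal D_{s/2}f\|_{2r}^2\sim\|L^{s/4}f\|_{2r}^2\lesssim\|L^{s/2}f\|_p\|f\|_q .
\end{equation}
The same holds for $g$. By \eqref{eq-prod},
\[
A^s_\eps(fg)=fA_\eps^sg+gA_\eps^sf-c_s\int_\eps^\infty t^{-s/2}k_t(f,g)\dt .
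\]
The first two terms on the right converge in $L^r$. So does the third, by dominated convergence, because
\[
\int_0^\infty t^{-s/2}|k_t(f,g)|\dt\le\mathcal D_{s/2}f\;\mathcal D_{s/2}g .
\]
Hence $fg\in W^s_r$, and both inequalities follow from \eqref{eq-GN}.
\end{proof}

The same argument gives a chain rule, and a version for Besov spaces. For $0<s<2$ and $1\le u\le\infty$, let $\|f\|_{\dot B^{s,L}_{p,u}}$ be the norm of $t^{-s/2}\|(I-T_t)f\|_p$ in $L^u(dt/t)$.

\begin{cor}\label{cor-besov}
\begin{enumerate}[{\rm(a)}]
\item Let $1<p<\infty$ and $0<s<2/p$. Let $f\in W^s_p$ with $\|f\|_\infty\le R$, and let $G\in C^2([-R,R])$ with $G(0)=0$. Then $G(f)\in W^s_p$ and
\[
\|L^{s/2}G(f)\|_p\lesssim\big(\|G'\|_\infty+R\|G''\|_\infty\big)\|L^{s/2}f\|_p .
\]
\item For $r,p,q,s$ as in Theorem \ref{thm-leibniz}, $1\le u\le\infty$ and $f,g\in L^p\cap L^q$,
\[
\|fg\|_{\dot B^{s,L}_{r,u}}\lesssim\|f\|_{\dot B^{s,L}_{p,u}}\|g\|_q+\|f\|_q\|g\|_{\dot B^{s,L}_{p,u}} .
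\]
\end{enumerate}
\end{cor}

\begin{proof}
(a) Taylor's formula gives
\[
|(I-T_t)G(f)-G'(f)(I-T_t)f|\le\tfrac12\|G''\|_\infty\,k_t(f).
\]
Use this in place of \eqref{eq-prod} in the preceding proof, with $q=\infty$.

(b) Choose $\vartheta\in(\frac s4,\frac1{2r})$. By \eqref{eq-k}, \eqref{eq-single} and \eqref{eq-tel} in $L^{2r}$, and by H\"older's inequality,
\[
\|k_t(f)^{1/2}\|_{2r}\lesssim\sum_{l\ge0}2^{-l\vartheta}\|(I-T_{2^lt})f\|_p^{1/2}\|f\|_q^{1/2}.
\]
So the norm of $t^{-s/4}\|k_t(f)^{1/2}\|_{2r}$ in $L^{2u}(dt/t)$ is at most a constant times $(\|f\|_{\dot B^{s,L}_{p,u}}\|f\|_q)^{1/2}$. The same holds for $g$, and we apply \eqref{eq-prod}.
\end{proof}

\subsection{Sharpness of the range}

For $(s,p)=(1,2)$, inequality \eqref{alg} is a classical property of Dirichlet forms \cite{BH}. It is the only valid case outside the region $sp<2$.

\begin{thm}\label{thm-sharp}
Let $1<p<\infty$.
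\begin{enumerate}[{\rm(a)}]
\item If $sp>2$, there is an operator $L=-\operatorname{div}A\nabla$ on $\R^2$, with $A$ real, symmetric, bounded and uniformly elliptic, for which $W^s_p\cap L^\infty$ is not an algebra.
\item If $sp=2$ and $p\ne2$, there is a weighted graph whose Laplacian does not satisfy \eqref{alg} with any constant.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Choose $\sigma\le s$ with $2/p<\sigma<2$, and then $\beta\in(0,1)$ with $\beta+1/p<\sigma/2$. In this part constants may depend on $\beta$ and on the function $f$ below. We use the operator of Meyers \cite{Me},
\[
A(x)=\beta^2I+(1-\beta^2)\frac{x\otimes x}{|x|^2},
\]
for which $h(x)=|x|^{\beta-1}x_1$ is a weak solution. Let $f=\chi h$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ on the unit disc. Then $Lf\in C_c^\infty(\R^2\setminus\{0\})$, so $f$ is bounded and lies in the domain of every power of $L$ in $L^p$.

Suppose that $f^2\in W^s_p\subset W^\sigma_p$. By \eqref{eq-prod} and \eqref{eq-hed}, $\|k_t(f)\|_p\lesssim t^{\sigma/2}$. On the other hand, by Aronson's theorem \cite{Ar} the heat kernel is at least $c/t$ on $B\times B$, where $B=B(0,\sqrt t)$. For $t\le1$ and $x\in B$, since $h$ is odd,
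\[
k_t(f)(x)\gtrsim\frac1t\int_B|h(y)-h(x)|^2\,dy\ge\frac1t\int_Bh^2\,dy\sim t^\beta .
\]
Thus $t^{\beta+1/p}\lesssim t^{\sigma/2}$, which is false for small $t$.

\medskip
(b) Consider the path $\{-N,\dots,N\}$, with masses $\mu_i$ and edge conductances $c_{ii'}$, and let
\[
Lu(i)=\mu_i^{-1}\sum_{|i'-i|=1}c_{ii'}\,(u(i)-u(i')).
\]
It suffices to show that the best constant in \eqref{alg} tends to infinity with $N$, since we may then take the disjoint union of these graphs. We use the duality inequality
\begin{equation}\label{eq-dual}
|\E(f^2,\phi)|\le\|L^{1/p}(f^2)\|_p\,\|L^{1/p'}\phi\|_{p'}
\end{equation}
and the following observation. Let $n>2$, and let $(b_j)$ be at most $N$ functions, indexed by distinct integers, with $\|b_j\|_n+4^j\|Lb_j\|_n\lesssim4^{j/n}$. Then
\begin{equation}\label{eq-lac}
\Big\|L^{1/n}\sum_jb_j\Big\|_n\lesssim N^{1/2}.
\end{equation}
Indeed,
\[
t^{-1/n}\|(I-T_t)b_j\|_n\lesssim\min\{(4^j/t)^{1/n},(t/4^j)^{1-1/n}\}.
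\]
The sum of these bounds has norm $O(N^{1/2})$ in $L^2(dt/t)$. So \eqref{eq-lac} follows from Lemma \ref{lem-LPS}(c) and Minkowski's inequality.

\medskip
\noindent\textbf{Case 1: $p<2$.} Take $\mu_i=4^{|i|}$, all conductances equal to $1$, and $f(i)=i/N$. Then $Lf$ is supported at $\pm N$, and
\[
\|f\|_p\lesssim4^{N/p},\qquad\|Lf\|_p\lesssim4^{N/p}4^{-N}/N .
\]
By \eqref{eq-moment}, $\|L^{1/p}f\|_p\lesssim N^{-1/p}$. Let
\[
\phi(i)=N-|i|=\sum_{j=0}^{N-1}1_{\{|i|\le j\}} .
\]
Then $\E(f^2,\phi)=-2$, and $\|L^{1/p'}\phi\|_{p'}\lesssim N^{1/2}$ by \eqref{eq-lac}. By \eqref{eq-dual}, $\|L^{1/p}(f^2)\|_p\gtrsim N^{-1/2}$. So the constant in \eqref{alg} is at least $cN^{1/p-1/2}$.

\medskip
\noindent\textbf{Case 2: $p>2$.} Take the same graph, except that $\mu_0=1/N$ and the two edges at $0$ have conductance $1/N$. Let $h$ be the odd function with $h(i)=1+(i-1)/N$ for $i\ge1$. It satisfies $Lh(i)=0$ for $|i|<N$. For $1\le j\le N-1$ let $b_j=h1_{\{|i|\le j\}}$. Then $Lb_j$ is supported where $|i|\in\{j,j+1\}$, and is $O(4^{-j})$ there. Hence $f=(N-1)^{-1}\sum_jb_j$ satisfies
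\[
\|f\|_\infty\le2,\qquad\|L^{1/p}f\|_p\lesssim N^{-1/2},
\]
by \eqref{eq-lac}. Let $\phi=1_{\{0\}}$. Since $f(0)=0$ and $f(\pm1)=\pm1$, we have $\E(f^2,\phi)=-2/N$. Also $\|\phi\|_{p'}+\|L\phi\|_{p'}\lesssim N^{-1/p'}$. By \eqref{eq-moment} and \eqref{eq-dual}, $\|L^{1/p}(f^2)\|_p\gtrsim N^{-1/p}$. So the constant in \eqref{alg} is at least $cN^{1/2-1/p}$.
\end{proof}

\section{Paraproducts and Calder\'on's commutator}

From now on we assume (D). We call a bounded real function $a$ \emph{Lipschitz} if $a\V\subset\V$ and there is $\nabla a\in L^\infty(X;\mathcal H)$ such that
\[
\nabla(au)=a\nabla u+u\nabla a,\qquad u\in\V .
\]
On a Riemannian manifold every bounded Lipschitz function has this property.

\begin{thm}\label{thm-comm}
Let $1<p<\infty$ and $0<s\le1$. For every Lipschitz function $a$ and every $f\in D(L)\cap L^p$,
\[
\big\|[L^{s/2},a]\,L^{(1-s)/2}f\big\|_p\le C\|\nabla a\|_\infty\|f\|_p,
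\]
where $C$ depends only on $s$ and $p$.
\end{thm}

The proof rests on an $L^1$ estimate for paraproducts that contain a gradient. We prove this first.

\subsection{Paraproducts with a gradient}

\begin{prop}\label{prop-model}
Let $1<p<\infty$ and let $I\subset\Z$ be finite. Let $f,f_j\in L^2\cap L^p$ and $g,g_j\in L^2\cap L^{p'}$ for $j\in I$. Put $\mathbf f=(|f|^2+\sum_j|f_j|^2)^{1/2}$, and define $\mathbf g$ in the same way. Then
\begin{align}
\sum_{j\in I}2^j\int|S_jf_j|\,\big(|\nabla S_jg|+|\nabla S_jg_j|\big)\dm&\lesssim\|\mathbf f\|_p\|\mathbf g\|_{p'},\label{eq-diag}\\
\Big\|\sum_{j\in I}2^j\,S_jf\;\nabla S_jg_j\Big\|_1&\lesssim\|\mathbf f\|_p\|\mathbf g\|_{p'} .\label{eq-para}
\end{align}
\end{prop}

\begin{proof}
Each term is continuous from $L^2\times L^2$ to $L^1$. So we may assume that all the functions are real and lie in $L^1\cap L^\infty$, and that $\|\mathbf f\|_p=\|\mathbf g\|_{p'}=1$. Put
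\[
m=\min\{p,p'\},\qquad\alpha=\frac mp,\qquad\beta=\frac m{p'},\qquad F=(\mathbf f^{\,p}+\mathbf g^{p'})^{1/m}.
\]
Then $\alpha,\beta\in(0,1]$, $\alpha+\beta=m$, $\mathbf f\le F^\alpha$, $\mathbf g\le F^\beta$ and $\|F\|_m^m=2$. We apply Proposition \ref{prop-energy} twice with this $F$: to $(f,(f_j))$ with exponent $\alpha$, and to $(g,(g_j))$ with exponent $\beta$. Let $e_j$ denote the sum of the two resulting functions, extended by zero to $\{\Phi_j=0\}$. Thus
\begin{equation}\label{eq-budget}
\sum_j\int\Phi_j^m\,e_j\dm\lesssim1 .
\end{equation}

\medskip
\noindent\textbf{Step 1: the absolutely convergent terms.} We have $|S_jf_j|\le\Phi_j^\alpha e_j^{1/2}$ everywhere. On $\{\Phi_j>0\}$ we also have $2^j(|\nabla S_jg|+|\nabla S_jg_j|)\le2\Phi_j^\beta e_j^{1/2}$. So \eqref{eq-diag} follows from \eqref{eq-budget}. In the same way,
\[
\sum_j2^j\int|S_jg_j|\,|\nabla S_jf|\dm\lesssim1 .
\]
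By the product rule, \eqref{eq-para} therefore reduces to
\begin{equation}\label{eq-goal}
\|\nabla u\|_1\lesssim1,\qquad\text{where }u=\sum_j2^j\,S_jf\;S_jg_j .
\end{equation}

\medskip
\noindent\textbf{Step 2: decomposition into atoms.} Choose $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{k\in\Z}\chi(2^{-k}x)=1$ for $x>0$. Choose $\zeta\in C_c^\infty(\R)$ with $\zeta(y)=y$ for $|y|\le3$. Let $h(x,y,z)=\chi(x)\zeta(y)\zeta(z)$, and put
\[
Z_{j,k}=\big(2^{-k}\Phi_j,\ 2^{-k\alpha}S_jf,\ 2^{-k\beta}S_jg_j\big),\qquad w_{j,k}=h(Z_{j,k})\in\V\cap L^\infty .
\]
Let $E_{j,k}=\{2^{k-1}<\Phi_j<2^{k+1}\}$. On this set all components of $Z_{j,k}$ are bounded by $2$. Off this set, $h$ and all its derivatives vanish at $Z_{j,k}$. It follows that
\begin{equation}\label{eq-w}
2^{km}w_{j,k}=\chi(2^{-k}\Phi_j)\,S_jf\;S_jg_j,\qquad|w_{j,k}|\lesssim1_{E_{j,k}}\min\{1,e_j^{1/2}\}.
\end{equation}
Put $u_k=\sum_j2^jw_{j,k}$. Then
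\[
\nabla u=\sum_k2^{km}\nabla u_k\quad\text{almost everywhere.}
\]
To check this, fix $j$. Where $\Phi_j>0$, differentiate the partition of unity in \eqref{eq-w}. Where $\Phi_j=0$, both $S_jf$ and $S_jg_j$ vanish, and so do all the gradients concerned.

By the chain rule, $\nabla u_k$ vanishes outside $\Omega_k=\{T^*F>2^{k-1}\}$. Hence
\[
\|\nabla u\|_1\le\sum_k2^{km}\mu(\Omega_k)^{1/2}\E(u_k)^{1/2}
\le\Big(\sum_k2^{km}\mu(\Omega_k)\Big)^{1/2}\Big(\sum_k2^{km}\E(u_k)\Big)^{1/2}.
\]
The first factor is bounded, by Lemma \ref{lem-LPS}(a) in $L^m$. It remains to bound the second.

\medskip
\noindent\textbf{Step 3: the energy of an atom.} Write $Z=Z_{j,k}$, and let $\phi\in\V\cap L^\infty$ be real. The components of $Z$ lie in $D(L)$, and $\phi\,\partial_\nu h(Z)\in\V$. Computing $\E(Z^\nu,\phi\,\partial_\nu h(Z))$ by (D), we find
\begin{align*}
\E(w_{j,k},\phi)=\int\phi\Big(&\sum_\nu\partial_\nu h(Z)\,LZ^\nu-\sum_{\nu,\nu'}\partial_\nu\partial_{\nu'}h(Z)\,\nabla Z^\nu\cdot\nabla Z^{\nu'}\\
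&+V\Big[h(Z)-\sum_\nu Z^\nu\partial_\nu h(Z)\Big]\Big)\dm .
\end{align*}
The integrand vanishes off $E_{j,k}$. On $E_{j,k}$ the quantities $\theta(4^jLZ^\nu)$, $4^j|\nabla Z^\nu|^2$ and $4^jV$ are $O(e_j)$. If $\|\phi\|_\infty\lesssim1$, then $|\phi\,x|\lesssim\phi^2+\theta(x)$ for all real $x$. Therefore
\[
4^j|\E(w_{j,k},\phi)|\lesssim\|\phi\|_2^2+\int_{E_{j,k}}e_j\dm .
\]
We apply this with $\phi=w_{i,k}$ for $i\le j$, so that $L$ falls on the piece at the larger scale. By \eqref{eq-w},
\begin{align*}
\E(u_k)\le2\sum_{i\le j}2^{i+j}|\E(w_{j,k},w_{i,k})|
&\lesssim\sum_{i\le j}2^{i-j}\Big(\int_{E_{i,k}}e_i\dm+\int_{E_{j,k}}e_j\dm\Big)\\
&\lesssim\sum_j\int_{E_{j,k}}e_j\dm .
\end{align*}
Since $\sum_k2^{km}1_{E_{j,k}}\lesssim\Phi_j^m$, estimate \eqref{eq-budget} gives $\sum_k2^{km}\E(u_k)\lesssim1$. This proves \eqref{eq-goal}.
\end{proof}

We now pass to general symbols. Fix $1<p<\infty$, an angle $\omega$ as in Lemma \ref{lem-LPS}(b), and $0<\eps\le1$. The same angle serves for $p'$. For $\varphi$ holomorphic on $\Sigma_\omega$, with a limit $\varphi(0)$ at the origin, put
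\[
\|\varphi\|_\eps=\sup_{z\in\Sigma_\omega}e^{\sqrt{|z|}}|\varphi(z)|+\sup_{z\in\Sigma_\omega}|z|^{-\eps}|\varphi(z)-\varphi(0)| .
\]
Note that
\begin{equation}\label{eq-dil}
\|\varphi(\lambda\,\cdot)\|_\eps\le\lambda^\eps\|\varphi\|_\eps\qquad\text{for }\lambda\ge1 .
\end{equation}

\begin{thm}\label{thm-para}
Suppose that $\varphi_1(0)\varphi_2(0)=0$. For $f\in L^2\cap L^p$, $g\in L^2\cap L^{p'}$ and $0<t_0<t_1<\infty$,
\[
\Big\|\int_{t_0}^{t_1}\varphi_1(tL)f\;\sqrt t\,\nabla\varphi_2(tL)g\dt\Big\|_1
\le C_{p,\omega,\eps}\,\|\varphi_1\|_\eps\|\varphi_2\|_\eps\,\|f\|_p\|g\|_{p'} .
\]
\end{thm}

\begin{proof}
Write $t=4^j\tau$ with $1\le\tau<4$. By \eqref{eq-dil} and Minkowski's inequality, it suffices to estimate finite sums
\[
\sum_j2^j\,\varphi_1(4^jL)f\;\nabla\varphi_2(4^jL)g .
\]
For a symbol $\varphi$ define
\[
\psi(z)=\frac{\varphi(z)}{\varsigma(z/4)}-\frac{\varphi(0)}{1+z},\qquad\text{and, if $\varphi(0)=0$,}\qquad\tilde\psi(z)=\frac{\varphi(z)}{\varsigma(z)} .
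\]
By \eqref{eq-growth}, both functions are bounded by $C\|\varphi\|_\eps\min\{|z|^\eps,|z|^{-\eps}\}$ on $\Sigma_\omega$. We have
\[
\varphi(4^jL)=\varphi(0)S_j+S_{j-1}\psi(4^jL),
\]
and also $\varphi(4^jL)=S_j\tilde\psi(4^jL)$ when $\varphi(0)=0$. Hence $\varphi_1(4^jL)f\,\nabla\varphi_2(4^jL)g$ is the sum of
\[
S_{j-1}\psi_1(4^jL)f\;\nabla S_{j-1}\psi_2(4^jL)g
\]
and one further term. This term is
\[
\varphi_1(0)\,S_jf\;\nabla S_j\tilde\psi_2(4^jL)g\quad\text{if }\varphi_2(0)=0,\qquad
\varphi_2(0)\,S_j\tilde\psi_1(4^jL)f\;\nabla S_jg\quad\text{if }\varphi_1(0)=0 .
\]
Each of the resulting sums is covered by Proposition \ref{prop-model} and Lemma \ref{lem-LPS}(b).
\end{proof}

\subsection{The commutator estimate}

\begin{proof}[Proof of Theorem \ref{thm-comm}]
Let $f$ and $g\in L^2\cap L^{p'}$ be real. Put $\sigma=s/2$ and $u=L^{1/2-\sigma}f$. Then $u$ and $au$ lie in $\V\subset D(L^\sigma)$. For $v,w\in\V$ let
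\[
B(v,w)=\E(av,w)-\E(v,aw)=\int\nabla a\cdot(v\nabla w-w\nabla v)\dm .
\]
We apply Theorem \ref{thm-para} twice, the second time with $p$ and $p'$ interchanged. If $\varphi_1(0)\varphi_2(0)=0$, this gives
\begin{equation}\label{eq-B}
\Big|\int_{t_0}^{t_1}\sqrt t\,B\big(\varphi_1(tL)f,\varphi_2(tL)g\big)\dt\Big|
\lesssim\|\varphi_1\|_\eps\|\varphi_2\|_\eps\,\|\nabla a\|_\infty\|f\|_p\|g\|_{p'} .
\end{equation}

The derivative of $\tau\mapsto\langle aT_\tau u,T_{\rho-\tau}g\rangle$ is $B(T_\tau u,T_{\rho-\tau}g)$. Hence
\[
\langle(aT_\rho-T_\rho a)u,g\rangle=\rho\int_0^1b_\lambda(\rho)\,d\lambda,\qquad
b_\lambda(\rho)=B\big(T_{\lambda\rho}u,T_{(1-\lambda)\rho}g\big).
\]
Let $\delta=\min\{\lambda,1-\lambda\}$. The $L^2$ theory gives $|b_\lambda(\rho)|+\rho|b_\lambda'(\rho)|=O((\delta\rho)^{-1/2})$, which justifies Fubini's theorem below. By Lemma \ref{lem-LPS}(d) in $L^2$,
\begin{equation}\label{eq-rep}
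\langle[L^\sigma,a]u,g\rangle=c_s\lim_{R\to\infty}\int_0^1\int_{1/R}^R\rho^{1-\sigma}b_\lambda(\rho)\,\frac{d\rho}\rho\,d\lambda .
\end{equation}

\medskip
\noindent\textbf{Case 1: $s<1$.} Choose $0<\eps<\min\{\sigma/2,1/2-\sigma\}$, and let $\varphi(z)=z^{1/2-\sigma}e^{-z}$. Then $T_{\lambda\rho}u=(\lambda\rho)^{\sigma-1/2}\varphi(\lambda\rho L)f$. After the substitution $t=\delta\rho$, the inner integral in \eqref{eq-rep} equals $\lambda^{\sigma-1/2}\delta^{-1/2}$ times an integral of the form \eqref{eq-B}, with
\[
\varphi_1(z)=\varphi(\lambda z/\delta),\qquad\varphi_2(z)=e^{-(1-\lambda)z/\delta}.
\]
Here $\varphi_1(0)=0$, and $\|\varphi_1\|_\eps\|\varphi_2\|_\eps\lesssim\delta^{-2\eps}$ by \eqref{eq-dil}. Since
\[
\int_0^1\lambda^{\sigma-1/2}\,\delta^{-1/2-2\eps}\,d\lambda<\infty,
\]
we obtain $|\langle[L^\sigma,a]u,g\rangle|\lesssim\|\nabla a\|_\infty\|f\|_p\|g\|_{p'}$.

\medskip
\noindent\textbf{Case 2: $s=1$.} Now $u=f$, and neither symbol vanishes at $0$. We integrate by parts:
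\[
\int_{1/R}^R\rho^{1/2}b_\lambda(\rho)\,\frac{d\rho}\rho
=\Big[2\rho^{1/2}b_\lambda(\rho)\Big]_{1/R}^R-2\int_{1/R}^R\rho^{1/2}\,\rho b_\lambda'(\rho)\,\frac{d\rho}\rho .
\]
After integration in $\lambda$, the boundary terms are values of $2\rho^{-1/2}\langle(aT_\rho-T_\rho a)f,g\rangle$. This clearly tends to $0$ as $\rho\to\infty$. It also tends to $0$ as $\rho\to0$, because $\|(I-T_\rho)v\|_2=o(\rho^{1/2})$ for $v=f$ and $v=af$.

The function $\rho b_\lambda'(\rho)$ is a sum of two terms. In each of them one of the two symbols $e^{-z}$ is replaced by $-ze^{-z}$, which vanishes at $0$. So the argument of Case 1 applies, with $\eps=1/8$.

In both cases the theorem follows by taking the supremum over $g$.
\end{proof}

\section{Multiplicative perturbations}

Let $b\in L^\infty(X)$ be complex valued, with $\Re b\ge\kappa>0$, and let $\omega_b=\|\arg b\|_\infty<\pi/2$. In this section constants may depend on $\|b\|_\infty/\kappa$. Put $w=1/b$. For $z\notin\overline{\Sigma_{\omega_b}}$, the form $\E(u)-z\int w|u|^2\dm$ has modulus at least $c\,(\E(u)+|z|\int|w||u|^2\dm)$, where $c>0$ depends only on $\arg z$ and $\omega_b$. By the Lax--Milgram lemma, $bL$ is therefore sectorial of angle at most $\omega_b$.

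\begin{thm}\label{thm-bL}
Assume {\rm(D)}. For every $\omega\in(\omega_b,\pi)$, the operator $bL$ has a bounded $H^\infty(\Sigma_\omega)$ functional calculus on the closure of its range in $L^2(X)$. The bound depends only on $\omega$, $\omega_b$ and $\|b\|_\infty/\kappa$. Moreover $D((bL)^{1/2})=\V$, and
\[
\|(bL)^{1/2}u\|_2^2\sim\kappa\,\E(u),\qquad u\in\V .
\]
\end{thm}

We first derive a Carleson type estimate from the case $\alpha=0$ of Proposition \ref{prop-energy}. Write $R_j=(I+4^jL)^{-1}$ and $|Du|^2=|\nabla u|^2+V|u|^2$.

\begin{lem}\label{lem-carleson}
Let $\gamma,f\in L^2\cap L^\infty$, and let $J\ge1$ be an integer. Put
\[
\gamma_i=S_i\gamma,\qquad M_j=R_j|f|+R_{j-J}|f|,\qquad c_{i,j}=2^i\big\|M_j\,|D\gamma_i|\big\|_2 .
\]
Then for every integer $l\ge0$,
\[
\sum_{j\in\Z}c_{j-l,j}^2\le C_J(1+l)\,\|\gamma\|_\infty^2\|f\|_2^2 .
\]
\end{lem}

\begin{proof}
We may assume that $\gamma$ is real and $|\gamma|\le1$. Let $i=j-l$, and write $M_j=2S_i|f|+z_j$. Proposition \ref{prop-energy} with $m=2$, $\alpha=0$ and $F=|f|$ gives
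\[
\sum_i4^i\int(S_i|f|)^2|D\gamma_i|^2\dm\lesssim\|f\|_2^2 .
\]
To treat $z_j$, test the equation $4^iL\gamma_i=\gamma_{i-1}-\gamma_i$ against $z_j^2\gamma_i$. We get
\[
4^i\int z_j^2|D\gamma_i|^2\dm\le2\|z_j\|_2^2+2\cdot4^i\int|z_j|\,|\nabla z_j|\,|\nabla\gamma_i|\dm .
\]
Hence the left side is at most a constant times $\|z_j\|_2^2+4^i\E(z_j)$. Now $z_j=m_j(L)|f|$, where
\[
|m_j(\lambda)|\le C_J\min\{4^j\lambda,\ 1,\ (4^i\lambda)^{-1}\}.
\]
Thus $\sum_j(1+4^{j-l}\lambda)|m_j(\lambda)|^2\le C_J(1+l)$, and the spectral theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bL}]
After multiplying $b$ by a positive constant, we may assume that $\Re w\ge1$ and $|w|\le K$, where $K=\|b\|_\infty^2/\kappa^2$. Put $\gamma=w-1$, so that $\Re\gamma\ge0$ and $|\gamma|\le K$. For $f\in L^2$ let
\[
u_j=(I+4^jbL)^{-1}f=(w+4^jL)^{-1}(wf),\qquad d_j=2^j\,\E(u_j)^{1/2}.
\]
Testing the equation against $\bar u_j$ gives $\|u_j\|_2+d_j\lesssim\|f\|_2$.

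\medskip
\noindent\textbf{Step 1.} We prove that
\begin{equation}\label{eq-quad}
\sum_{j\in\Z}d_j^2\lesssim\|f\|_2^2 .
\end{equation}
We may assume that $f\in L^2\cap L^\infty$. We may also assume that $\gamma\in L^2$. Indeed, let $w_n=1+\gamma1_{X_n}$, where the sets $X_n$ have finite measure and increase to $X$. Replacing $w$ by $w_n$ changes $u_j$ by $(w_n+4^jL)^{-1}((w_n-w)(f-u_j))$, which tends to $0$ in $\V$.

Since $\Re\gamma\ge0$, Trotter's formula gives $|e^{-\tau(\gamma+4^jL)}v|\le e^{-\tau4^jL}|v|$. Integrating against $e^{-\tau}d\tau$, we obtain
\begin{equation}\label{eq-dom}
|u_j|\le KR_j|f| .
\end{equation}
Let $c_0=(1+K)^{-2}$, and fix $J$ with $2^{-J}\le c_0/2$. We use the notation of Lemma \ref{lem-carleson}. The function $\eta_j=(1+\gamma_j)^{-1}$ satisfies $\eta_j-1\in\V$, and
\[
|\eta_j|\le1,\qquad\Re\eta_j\ge c_0,\qquad|\nabla\eta_j|\le|\nabla\gamma_j| .
\]

Write $u=u_j$ and $u'=u_{j-J}$. Then
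\[
w(u'-u)=4^jLu-4^{j-J}Lu' .
\]
We multiply this by $\eta_j\bar u$ and integrate. We have $w\eta_j=1+(\gamma-\gamma_j)\eta_j$, and by \eqref{eq-euler}, $\gamma-\gamma_j=\sum_{i\le j}4^iL\gamma_i$ in $L^2$. So, with $v=\eta_j(u'-u)\bar u\in\V$,
\begin{equation}\label{eq-id}
\E\big(4^ju-4^{j-J}u',\ \eta_j\bar u\big)=\int(u'-u)\bar u\dm+\sum_{i\le j}4^i\,\E(\gamma_i,v).
\end{equation}
By \eqref{eq-dom}, the real part of the left side is at least
\[
c_0d_j^2-2^{-J}d_jd_{j-J}-K(d_j+d_{j-J})\,c_{j,j} .
\]
The real part of the first term on the right is at most $\frac12(\|u'\|_2^2-\|u\|_2^2)$. For the last term, \eqref{eq-dom} gives $|Dv|\lesssim M_j(|Du|+|Du'|)+M_j^2|D\gamma_j|$. Hence
\[
4^i|\E(\gamma_i,v)|\lesssim2^{i-j}c_{i,j}\,(d_j+d_{j-J}+c_{j,j}).
\]
Let $C_j=\sum_{l\ge0}2^{-l}c_{j-l,j}$. Then $c_{j,j}\le C_j$, and $\sum_jC_j^2\lesssim\|f\|_2^2$ by Lemma \ref{lem-carleson}. From \eqref{eq-id} we conclude that
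\[
c_0d_j^2\le\frac{c_0}2\,d_jd_{j-J}+\frac12\big(\|u_{j-J}\|_2^2-\|u_j\|_2^2\big)+C\,C_j(d_j+d_{j-J}+C_j).
\]
Sum this over $|j|\le N$. The middle terms telescope, and the $J$ indices below $-N$ contribute $O(\|f\|_2^2)$. Thus $Y^2=\sum_{|j|\le N}d_j^2$ satisfies
\[
c_0Y^2\le\frac{c_0}2Y^2+C\|f\|_2\,Y+C\|f\|_2^2 .
\]
This proves \eqref{eq-quad}.

\medskip
\noindent\textbf{Step 2.} Let $y_j=(I+4^jbL)^{-1}u_j$. Test the equation $w(u_j-y_j)=4^jLy_j$ against $\overline{u_j-y_j}$. This gives
\[
\|u_j-y_j\|_2^2\le4^j\big(\E(y_j)^{1/2}\E(u_j)^{1/2}-\E(y_j)\big)\le d_j^2 .
\]
Now $u_j-y_j=\psi(4^jbL)f$, where $\psi(z)=z(1+z)^{-2}$. The operators $\tau L$, $1\le\tau<4$, also satisfy (D). Applying \eqref{eq-quad} to them and integrating in $\tau$, we obtain
\[
\int_0^\infty\|\psi(t\,bL)f\|_2^2\dt\lesssim\|f\|_2^2 .
\]
The adjoint $(bL)^*=\bar b^{-1}(\bar bL)\bar b$ is similar to an operator of the same kind, so it satisfies the same estimate. By McIntosh's theorem \cite{Mc3}, a sectorial operator on a Hilbert space which satisfies this estimate together with its adjoint has a bounded $H^\infty$ calculus on every larger sector. The same theorem gives two-sided quadratic estimates, and in particular
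\[
\|(bL)^{1/2}u\|_2^2\sim\int_0^\infty t^{-1}\|u-(I+t\,bL)^{-1}u\|_2^2\dt ,
\]
where the right side is finite exactly on $D((bL)^{1/2})$. By sectoriality, the norm under the integral is comparable to
\[
\inf_{v\in D(L)}\big(\|u-v\|_2+t\|bLv\|_2\big).
\]
Since $\|bLv\|_2\sim\|Lv\|_2$, comparison with the case $b=1$ proves the last assertion.
\end{proof}

\section{Applications}

We give two consequences of Theorem \ref{thm-comm}. They apply to every operator satisfying (D), and in particular to the Dirichlet and Neumann Laplacians of every open set.

\subsection{Pointwise multipliers}

In general $\|L^{1/2}f\|_p$ is not comparable to $\|\nabla f\|_p$. Nevertheless the space $W^1_p$ can always be localized by Lipschitz cutoffs.

\begin{cor}
Let $1<p<\infty$. If $a$ is Lipschitz and $f\in W^1_p$, then $af\in W^1_p$ and
\[
\|L^{1/2}(af)\|_p\le\|aL^{1/2}f\|_p+C_p\|\nabla a\|_\infty\|f\|_p .
\]
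\end{cor}

\begin{proof}
Suppose first that $f\in D(L)\cap W^1_p$. Then $af\in\V\cap L^p$, and $L^{1/2}(af)$ satisfies the stated bound by Theorem \ref{thm-comm}. The operators $(I+L^{1/2})^{-1}$ on $L^2$ and $L^p$ agree on the intersection, so $af\in W^1_p$. The space $D(L)\cap W_p^1$ is a core for $L^{1/2}$ in $L^p$, since it contains $T_t(L^2\cap L^p)$ for all $t>0$. The general case follows by closedness.
\end{proof}

\subsection{The half-wave equation}

Solutions of $\partial_tu=iL^{1/2}u$ need not have finite speed of propagation. However, their mass moves with an average speed that is bounded by an absolute constant.

\begin{cor}
There is an absolute constant $C$ such that, for $f\in L^2(X)$, $u(t)=e^{itL^{1/2}}f$ and every Lipschitz function $a$,
\[
\Big|\int a\,|u(t)|^2\dm-\int a\,|f|^2\dm\Big|\le C\,|t|\,\|\nabla a\|_\infty\|f\|_2^2 .
\]
\end{cor}

\begin{proof}
By density we may assume that $f\in D(L)$. The derivative of $\langle au(t),u(t)\rangle$ is then $\langle i[a,L^{1/2}]u(t),u(t)\rangle$, and we apply Theorem \ref{thm-comm} with $s=1$ and $p=2$.
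\end{proof}

\begin{rem}
Theorem \ref{thm-leibniz} needs only \eqref{M}, while our proofs of Theorems \ref{thm-comm} and \ref{thm-bL} use the chain rule in (D). We have not extended these two theorems to nonlocal Markov generators.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ar} D. G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. \textbf{73} (1967).

\bibitem{BBR} N. Badr, F. Bernicot and E. Russ, \emph{Algebra properties for Sobolev spaces---applications to semilinear PDEs on manifolds}, J. Anal. Math. \textbf{118} (2012).

\bibitem{BBW} H. Berens, P. L. Butzer and U. Westphal, \emph{Representation of fractional powers of infinitesimal generators of semigroups}, Bull. Amer. Math. Soc. \textbf{74} (1968).

\bibitem{BCF} F. Bernicot, T. Coulhon and D. Frey, \emph{Sobolev algebras through heat kernel estimates}, J. \'Ec. polytech. Math. \textbf{3} (2016).

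\bibitem{BF} F. Bernicot and D. Frey, \emph{Sobolev algebras through a `carr\'e du champ' identity}, Proc. Edinb. Math. Soc. \textbf{61} (2018).

\bibitem{BH} N. Bouleau and F. Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space}, de Gruyter, 1991.

\bibitem{BBD} H.-Q. Bui, T. A. Bui and X. T. Duong, \emph{Weighted Besov and Triebel--Lizorkin spaces associated to operators}, arXiv preprint (2018); Forum Math. Sigma \textbf{8} (2020).

\bibitem{Ca} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965).

\bibitem{CD} A. Carbonaro and O. Dragi\v cevi\'c, \emph{Functional calculus for generators of symmetric contraction semigroups}, Duke Math. J. \textbf{166} (2017).

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

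\bibitem{CDH} Y. Chen, Y. Ding and S. Hofmann, \emph{The commutator of the Kato square root for second order elliptic operators on $\R^n$}, Acta Math. Sin. (Engl. Ser.) \textbf{32} (2016).

\bibitem{CJS} R. R. Coifman, P. W. Jones and S. Semmes, \emph{Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem{CMM} R. R. Coifman, A. McIntosh and Y. Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. \textbf{116} (1982).

\bibitem{CoD} T. Coulhon and X. T. Duong, \emph{Riesz transforms for $1\le p\le2$}, Trans. Amer. Math. Soc. \textbf{351} (1999).

\bibitem{CR} T. Coulhon and L. G. Rogers, \emph{Sobolev algebra counterexamples}, J. Fractal Geom. \textbf{5} (2018).

\bibitem{CRT} T. Coulhon, E. Russ and V. Tardivel-Nachef, \emph{Sobolev algebras on Lie groups and Riemannian manifolds}, Amer. J. Math. \textbf{123} (2001).

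\bibitem{Cow} M. G. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. \textbf{117} (1983).

\bibitem{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, \emph{Banach space operators with a bounded $H^\infty$ functional calculus}, J. Austral. Math. Soc. Ser. A \textbf{60} (1996).

\bibitem{DO} X. T. Duong and E. M. Ouhabaz, \emph{Complex multiplicative perturbations of elliptic operators: heat kernel bounds and holomorphic functional calculus}, Differential Integral Equations \textbf{12} (1999).

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972).

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{41} (1988).

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle}, Comm. Pure Appl. Math. \textbf{46} (1993).

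\bibitem{Li} D. Li, \emph{On Kato--Ponce and fractional Leibniz}, Rev. Mat. Iberoam. \textbf{35} (2019).

\bibitem{Mc1} A. McIntosh, \emph{Counterexample to a question on commutators}, Proc. Amer. Math. Soc. \textbf{29} (1971).

\bibitem{Mc2} A. McIntosh, \emph{On the comparability of $A^{1/2}$ and $A^{*1/2}$}, Proc. Amer. Math. Soc. \textbf{32} (1972).

\bibitem{Mc3} A. McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986).

\bibitem{MN} A. McIntosh and A. Nahmod, \emph{Heat kernel estimates and functional calculi of $-b\Delta$}, Math. Scand. \textbf{87} (2000).

\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963).

\bibitem{NT} F. Nazarov and S. Treil, \emph{The hunt for a Bellman function}, St. Petersburg Math. J. \textbf{8} (1997).

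\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{St61} E. M. Stein, \emph{The characterization of functions arising as potentials}, Bull. Amer. Math. Soc. \textbf{67} (1961).

\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.

\bibitem{Str} R. S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. \textbf{16} (1967).

\end{thebibliography}

\end{document}
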